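\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\aff}{\operatorname{aff}}

\title{Exact Market Equilibria for a Fixed Number of Agents\\ in Smoothed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur and Kannan (FOCS 2008) asked whether an exact market equilibrium can be computed in polynomial time when the number of agents is constant and the utilities are piecewise linear concave (PLC) but not separable. Garg, Tao and V\'egh (SODA 2022) gave an approximation scheme for this problem. We answer the exact question positively in the sense of smoothed analysis, without perturbing the utilities. Suppose that the budgets and supplies of a Fisher market, or the endowments of an Arrow--Debreu market, are independent with densities at most $\phi$. For $n$ agents with arbitrary constrained PLC utilities of encoding length $L$, our algorithm finds an exact equilibrium in expected time $(\phi L)^{O(n)}$. With probability $1-2^{-L}$ it lists all thrifty equilibrium prices. For listing, the exponent is optimal up to a constant factor.

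The main ingredient is a volume estimate which shows that, at every scale, the near-equilibria are covered by polynomially many boxes in expectation. It holds for all non-satiated concave utilities. For these, it bounds the expected number of equilibria, and gives an algorithm whose dependence on the accuracy $\sigma$ is $\log(1/\sigma)$.
\end{abstract}

\section{Introduction}

In a market equilibrium, every agent buys a best affordable bundle and the prices clear the market. The concept is the standard model of trade, and it also underlies allocation mechanisms without money, such as competitive equilibrium with equal incomes~\cite{Varian} and the Hylland--Zeckhauser scheme~\cite{HZ}. In a Fisher market the agents have budgets. In an Arrow--Debreu market they earn their budgets by selling endowments. Computing an equilibrium is PPAD-hard in both models~\cite{CDDT,CT}, so it is natural to ask what can be done when one side of the market is small.

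We consider markets with few agents and many divisible items. Our main focus is the following class of utilities, introduced by Garg, Tao and V\'egh~\cite{GTV}.

\begin{defi}
A utility function $u_i:\R^m_+\to\R\cup\{-\infty\}$ is \emph{constrained PLC} if
\[
u_i(x)=\max_t\{q_i\cdot x+q_i'\cdot t:\ A_ix+A_i't\le b_i\}
\]
for rational data $q_i,q_i',A_i,A_i',b_i$, with value $-\infty$ if no $t$ is feasible.
\end{defi}

The class contains all PLC utilities $\min_l\{a^l_i\cdot x+b_i^l\}$, and it can express satiation and matching constraints.

Devanur and Kannan~\cite{DK} computed exact equilibria for PLC utilities and a fixed number of items. For a fixed number $n$ of agents they needed separable utilities, and they left the non-separable case as an open question. Exact algorithms for fixed $n$ were later found for linear matching markets~\cite{AJT} and for Leontief utilities~\cite{GMVY}. For general constrained PLC utilities, the algorithm of~\cite{GTV} finds a $\sigma$-approximate equilibrium using $O((n/\sigma^2)^n)$ linear programs. This is exponential in the number of bits of accuracy, so it does not lead to exact equilibria.

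\subsection{Our contributions}

We show that for every fixed $n$, exact equilibria can be computed in smoothed polynomial time. An adversary chooses the utilities, and these are not perturbed. The adversary also chooses, for each budget and each supply, a density bounded by $\phi$. For example, each of these numbers may be uniform in an interval of length $1/\phi$. They are drawn independently and given to $B$ bits, where $B$ is at least a suitable polynomial in the encoding length $L$ of the utilities and in $\log\phi$. We prove the following.

\begin{itemize}
\item For constrained PLC utilities, a deterministic algorithm always returns an exact equilibrium, in expected time $(\phi L)^{O(n)}B^{O(1)}$. With probability $1-2^{-L}$ it returns \emph{every} thrifty equilibrium price vector (Theorem~\ref{thm:exact}). Equilibria may be irrational, and are returned as algebraic numbers. An exact equilibrium can be found in the same time for PLC matching markets (Corollary~\ref{cor:matching}).
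\item For all non-satiated concave utilities, a $\sigma$-approximate equilibrium is found with an expected $(nm\phi\ell)^{O(n)}\log(1/\sigma)$ convex programs (Theorem~\ref{thm:approx}). Here $m$ is the number of items and $\ell$ is the logarithm of a condition number. The expected number of equilibria is $(nm\phi\ell)^{O(n)}$ (Theorem~\ref{thm:count}), and the exponent cannot be made $o(n)$ (Section~\ref{sec:example}).
\item The same bounds hold for Arrow--Debreu markets with non-satiated utilities and random endowments (Theorem~\ref{thm:ad}).
\end{itemize}

These are not worst-case bounds, and we make no claim about markets with adversarially chosen budgets and supplies. They do imply that for any utilities, and inside any cube of budgets and supplies of inverse polynomial width, all but an inverse polynomial fraction of the markets are solved exactly in polynomial time.

The algorithm is a branch-and-bound search. Following Negishi~\cite{Negishi}, we describe an equilibrium by the welfare weights and utilities of the agents. The only non-convex terms in the equilibrium conditions are then the $n$ products of a weight and a utility. On a box of side $\delta$ they can be linearized with error $O(\delta^2)$, as in McCormick's relaxation~\cite{McCormick}. We discard a box if the resulting convex program is infeasible, and split it otherwise.

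The work lies in showing that few boxes survive. Weights and utilities are monotonically related, so by Minty's parametrization~\cite{Minty} only about $\delta^{-n}$ of the $\delta^{-2n}$ boxes are candidates. We would like each candidate to meet the $n$ random budgets with probability about $\delta^n$. However, a box does not determine the prices. It only confines them to a convex set in $\R^m$, whose diameter may be much larger than $\delta$. We therefore bound volumes instead of diameters. For random supplies, each $h$-dimensional coordinate projection of this set has expected volume about $\delta^h$. Since spending is nearly linear in the prices, the Cauchy--Binet formula shows that only projections with $h\le n$ matter. This is why the bound is polynomial in $m$. Finally, we show that a very small surviving box almost always determines an affine space on which the equilibrium conditions become at most $n$ quadratic equations in as many unknowns.

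\subsection{Related work}

Echenique and Wierman~\cite{EW} used welfare weights to approximate equilibria for a fixed number of agents with well-behaved utilities. When the number of agents is part of the input, exact computation is FIXP-hard for Leontief exchange markets~\cite{GMVY}, and FIXP-complete for Hylland--Zeckhauser markets~\cite{LTY}.

Smoothed analysis is due to Spielman and Teng~\cite{ST}, and we use the bounded-density model of Beier and V\"ocking~\cite{BV}. Huang and Teng~\cite{HT} showed that Leontief exchange markets with many agents have no smoothed polynomial algorithm unless $\mathrm{PPAD}\subseteq\mathrm{RP}$. The closest positive result is by Attias, Dagan, Daskalakis, Yao and Zampetakis~\cite{ADDYZ}. They analyze a recursive refine-and-prune search for fixed points of randomly perturbed Lipschitz maps, with logarithmic dependence on the accuracy. Our search follows the same pattern. Their bound is exponential in the dimension of the domain, and it needs a Lipschitz map. In our markets there are many items, and both demand and the map from weights to spending may be multi-valued.

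Debreu~\cite{Debreu} proved that smooth economies have finitely many equilibria for almost all endowments; see~\cite{Balasko} on how rare large numbers of equilibria are, and~\cite{BZ,PW} for non-smooth economies. Our counting theorem is a quantitative statement of this type. Drusvyatskiy and Lewis~\cite{DL} used Minty's parametrization to prove genericity results in convex optimization.

\paragraph{Overview} Section~\ref{sec:model} gives the definitions. Section~\ref{sec:search} describes and analyzes the search for Fisher markets. Section~\ref{sec:concave} applies it to concave utilities, and Section~\ref{sec:exact} gives the exact algorithm. Section~\ref{sec:ad} treats Arrow--Debreu markets.

\section{Models and definitions}\label{sec:model}

There are $n\ge2$ agents and $m$ items. Let $M=n+2$ and $X=[0,M]^m$. Each utility $u_i:\R^m_+\to\R\cup\{-\infty\}$ is concave and upper semicontinuous, with $u_i(0)=0$. We scale it so that $U_i=\max_Xu_i\le1$, and call $d_i=U_i-u_i$ the \emph{shortfall}. Supplies will be at most $n$, so feasible bundles lie in $[0,n]^m$. We often use that a local minimizer of a convex function is a global one.

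\begin{defi}
For $\kappa\ge1$, the utility $u_i$ is \emph{$\kappa$-sharp} if for each $x\in[0,n+1]^m$ with $d_i(x)<\infty$ there is an $\hat x\in X$ with $d_i(\hat x)=0$ and $\|x-\hat x\|_\infty\le\kappa d_i(x)$.
\end{defi}

In that case, all prices $p\ge0$ with $\|p\|_1\le M$ satisfy
\begin{equation}\label{eq:sharp}
p\cdot\hat x\le p\cdot x+M\kappa\, d_i(x).
\end{equation}
A utility is \emph{non-satiated} if it has no maximizer on $\R^m_+$. For constrained PLC utilities, $L\ge n+m$ denotes an upper bound on their total encoding length.

\begin{lemma}
A non-satiated utility is $\kappa$-sharp for some $\kappa$. A constrained PLC utility is $\kappa$-sharp with $\kappa=2^{\poly(L)}$.
\end{lemma}
\begin{proof}
In the first case $d_i$ has no zero in $[0,n+1]^m$, since a zero would be a local maximizer of $u_i$. So it has a positive minimum $\gamma\le 1$ there, and $\kappa=M/\gamma$ works. The second case is the Hoffman bound~\cite[Theorem 10.5]{Schrijver} for the linear system describing the maximizers on $X$.
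\end{proof}

Throughout, all utilities are $\kappa$-sharp, and $\ell$ is an integer with $\Lambda:=2^\ell\ge2M\kappa$. For constrained PLC utilities we take $L\le\ell\le\poly(L)$.

\subsection{The Fisher market model}

The parameter vector $\theta$ consists of the supplies $s\in[1,2]^m$ and the budgets $w\in[2^{-\ell},1]^n$.

\begin{defi}
Allocations $x_i\in\R^m_+$ and prices $p\in\R^m_+$ form an \emph{equilibrium} if $\sum_ix_i\le s$, $p\cdot(s-\sum_ix_i)=0$, and each $x_i$ maximizes $u_i(y)$ subject to $p\cdot y\le w_i$. It is \emph{thrifty} if each $x_i$ is a cheapest such maximizer. They form a \emph{$\sigma$-approximate equilibrium} if $\sum_ix_i\le s$, $p\cdot(s-\sum_ix_i)\le\sigma$, $p\cdot x_i\le w_i+\sigma$, and $u_i(x_i)\ge u_i(y)-\sigma$ whenever $p\cdot y\le w_i$.
\end{defi}

A thrifty equilibrium exists if each utility is Lipschitz on its domain and that domain is closed. This includes constrained PLC utilities~\cite[Lemma 2.2 and Theorem 2.4]{GTV}. For non-satiated utilities, every equilibrium is thrifty.

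\subsection{The Arrow--Debreu market model}

Here $\theta$ consists of the endowments $e_i\in[2^{-\ell},1]^m$. The supply is $s=\sum_ie_i$, and the budget $w_i=p\cdot e_i$ depends on the prices. Equilibria are defined as above, with $\|p\|_1\ge1$, and proportional price vectors are identified. In this model we assume that the utilities are non-satiated. If they are also continuous on closed domains, an equilibrium exists~\cite{AD}.

\subsection{The smoothed model}

The utilities are arbitrary. The coordinates of $\theta$ are independent, take values in the ranges above, and have densities at most $\phi$. Note that $\phi\ge1$. For exact computation we need a rational input. There, the market to be solved has parameters $\tilde\theta$, obtained by rounding each coordinate of $\theta$ down to a multiple of $2^{-B}$, where $B\ge\ell$. In Section~\ref{sec:concave} we take $B=\infty$ and $\tilde\theta=\theta$.

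\section{Locating Fisher equilibria for a fixed number of agents}\label{sec:search}

\subsection{Equilibria and welfare weights}

For each agent, define a compact convex set and a continuous concave function by
\[
E_i=\{(x,v):\ x\in X,\ d_i(x)\le v\le1\},\qquad c_i(\lambda_i,p)=\min_{(x,v)\in E_i}\lambda_iv+p\cdot x .
\]
We have $(0,1)\in E_i$, and so $c_i(\lambda_i,p)\le\lambda_i$. For $\lambda_i,p\ge0$, this also shows that $c_i(\lambda_i,p)$ is the minimum of $\lambda_id_i(x)+p\cdot x$ over all $x\in X$ with $d_i(x)<\infty$. If $\|p\|_1\le M$, then a maximizer of $u_i$ on $X$ shows that $c_i(\lambda_i,p)\le M^2$.

The weights $\lambda_i$ may range over exponentially many values, so we guess their orders of magnitude. A \emph{profile} consists of a set $N$ of $k$ \emph{free} agents and a scale $a_i\in\{1,2,4,\dots,\Lambda\}$ for each $i\in N$. The other agents have the fixed weight $\lambda_i=\Lambda$. There are $(\ell+2)^n$ profiles. Let $R=2M^2$ and $\Pi=\{p\ge0:\|p\|_1\le M\}$.

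Given a profile, a \emph{configuration} is a tuple $\omega=(x,v,\lambda,\tau,p,s)$ that has the prescribed fixed weights and satisfies the convex constraints
\begin{equation}\label{eq:config}
\begin{gathered}
(x_i,v_i)\in E_i\quad\text{and}\quad\tau_i\le c_i(\lambda_i,p)\quad\forall i,\qquad \textstyle\sum_ix_i\le s,\quad s\in[0,n]^m,\quad p\in\Pi,\\
\mu_i:=\lambda_i/a_i\in[0,1]\quad\text{and}\quad\nu_i:=a_iv_i\in[0,R]\quad\forall i\in N.
\end{gathered}
\end{equation}
Its \emph{signature} is $(\mu,\nu)\in\R^{2k}$. For two configurations with the same profile, let
\begin{equation}\label{eq:G}
G(\omega,\omega')=\lambda\cdot v'+p\cdot s'-\sum_i\tau_i=\sum_i(\lambda_iv_i'+p\cdot x_i'-\tau_i)+p\cdot\Big(s'-\sum_ix_i'\Big).
\end{equation}
Each of the $n+1$ terms on the right is nonnegative. Put $\gap(\omega)=G(\omega,\omega)$. Writing $\Delta$ for the difference between $\omega$ and $\omega'$, and using $\Delta\lambda\cdot\Delta v=\Delta\mu\cdot\Delta\nu$, we get
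\begin{equation}\label{eq:mono}
0\le G(\omega,\omega')+G(\omega',\omega)=\gap(\omega)+\gap(\omega')-\Delta\mu\cdot\Delta\nu-\Delta p\cdot\Delta s .
\end{equation}

\begin{defi}
Let $r_i=\tau_i-\lambda_iv_i-w_i$. A configuration is an \emph{$\varepsilon$-solution} for $\theta$ if $s$ is the supply of $\theta$, $\gap(\omega)\le\varepsilon$, $|r_i|\le\varepsilon$ for $i\in N$, and $r_i\le\varepsilon$ for $i\notin N$. A \emph{solution} is a $0$-solution.
\end{defi}

\begin{lemma}\label{lem:equiv}
The pair $(x,p)$ is a thrifty equilibrium if and only if it extends to a solution for some profile.
\end{lemma}
\begin{proof}
Consider a solution. By~\eqref{eq:G}, the market clears and $\tau_i=c_i(\lambda_i,p)=\lambda_iv_i+p\cdot x_i$. Thus $r_i=p\cdot x_i-w_i$. A free agent has $\lambda_i\ge c_i(\lambda_i,p)\ge w_i>0$, so all weights are positive. Hence $v_i=d_i(x_i)$, and $x_i$ minimizes $\lambda_id_i(y)+p\cdot y$ over $X$, and so over $\R^m_+$. If $p\cdot x_i=w_i$, this makes $x_i$ a cheapest optimal bundle. For $i\notin N$, \eqref{eq:sharp} gives $\Lambda v_i\le M\kappa v_i$, so $v_i=0$. Then $x_i$ is a cheapest global maximizer of $u_i$, and it is affordable.

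Conversely, take a thrifty equilibrium. Then $\|p\|_1\le p\cdot s\le n$. Put $v_i=d_i(x_i)\le d_i(0)\le1$ and $N=\{i:v_i>0\}$. Let $i\in N$. The bundle $0$ is a Slater point for the agent's problem on $X$, so the budget constraint has a Lagrange multiplier. It is positive because $v_i>0$. Thus the budget is spent, and the inverse $\lambda_i$ of the multiplier satisfies $\lambda_iv_i+p\cdot x_i=c_i(\lambda_i,p)$. By~\eqref{eq:sharp}, $\lambda_i\le M\kappa$. Let $a_i$ be the least power of two that is at least $\max\{1,\lambda_i\}$. Then $\nu_i\le\max\{1,2\lambda_iv_i\}\le R$.

Let $i\notin N$. For $y\in[0,n+1]^m$ with $d_i(y)<\infty$, \eqref{eq:sharp} and thriftiness give $\Lambda d_i(y)+p\cdot y\ge p\cdot\hat y\ge p\cdot x_i$. So $x_i$ is a local minimizer of the left side, and $c_i(\Lambda,p)=p\cdot x_i$. Setting $\tau_i=c_i(\lambda_i,p)$ for all $i$ gives a solution.
\end{proof}

\subsection{The search}

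Fix a profile. For a power of two $\delta\le1/(2n)$, a \emph{$\delta$-box} is a closed cube of the grid of side $\delta$ in $[0,1]^k\times[0,R]^k$. For a $\delta$-box $Q$ with center $(\mu^\circ,\nu^\circ)$, let
\[
g_i=\mu_i^\circ\nu_i+\nu_i^\circ\mu_i-\mu_i^\circ\nu_i^\circ\quad(i\in N),\qquad g_i=\lambda_iv_i\quad(i\notin N).
\]
Each $g_i$ is affine in the variables, and $|g_i-\lambda_iv_i|\le\delta^2/4$ on $Q$. The convex program $P(Q)$ asks for a configuration with signature in $Q$ and with the supply of $\tilde\theta$ such that, for the budgets of $\tilde\theta$,
\[
\sum_ig_i+p\cdot s-\sum_i\tau_i\le n\delta^2,\qquad
|\tau_i-g_i-w_i|\le n\delta^2\ \ (i\in N),\qquad
\tau_i-g_i-w_i\le n\delta^2\ \ (i\notin N).
\]
Every solution for $\tilde\theta$ with signature in $Q$ is feasible. Every feasible point is a $2n\delta^2$-solution for $\tilde\theta$.

\paragraph{Algorithm} For each profile, start with all boxes of the largest allowed side; there are $n^{O(n)}$ of them. A box $Q$ \emph{survives} if $P(Q)$ is feasible. Split each surviving box into $4^k$ boxes of half the side, and repeat until a prescribed side $\delta_*$ is reached, where $\delta_*^2\ge M2^{-B}$.

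\medskip
The signature of every solution lies in a surviving box at every level. For the analysis, put $\rho=2n\delta\le1$. Replacing $\tilde\theta$ by $\theta$ can only increase the supplies, and it changes the gap and the $r_i$ by at most $Mn2^{-B}\le n\delta^2$. Since $3n\delta^2\le\rho^2$, \emph{every surviving $\delta$-box contains the signature of a $\rho^2$-solution for $\theta$}.

\subsection{Counting the surviving boxes}

Fix a profile and a closed cube $Y\subset\R^k$ of side $\rho$. Let $W(s)$ be the set of configurations with supply $s$, gap at most $\rho^2$, and $\mu-\nu\in Y$. Let $K(s)\subset[0,M]^m$ be the convex hull of their price vectors. These sets do not depend on the budgets, and their graphs are compact, so the quantities below are measurable.

\begin{lemma}\label{lem:local}
Let $\omega\in W(s)$ and $\omega'\in W(s')$.
\begin{enumerate}[(i)]
\item $\Delta p\cdot\Delta s\le2n\rho^2$.
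\item If $s=s'$, then $\|\Delta\mu\|_2,\|\Delta\nu\|_2\le2n\rho$.
\item If $s=s'$ and $\omega$ is a $\rho^2$-solution, then $|w_i-p\cdot x_i'|\le5n\rho$ for all $i\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $-\Delta\mu\cdot\Delta\nu\le\|\Delta\mu-\Delta\nu\|_2^2/4\le n\rho^2/4$. So~\eqref{eq:mono} gives
\[
G(\omega,\omega')+\Delta p\cdot\Delta s\le(2+n/4)\rho^2\le2n\rho^2,
\]
which proves (i). If $s=s'$, then~\eqref{eq:mono} also gives $\Delta\mu\cdot\Delta\nu\le2\rho^2$. Hence
\[
\|\Delta\mu\|_2^2+\|\Delta\nu\|_2^2=\|\Delta\mu-\Delta\nu\|_2^2+2\Delta\mu\cdot\Delta\nu\le(n+4)\rho^2,
\]
which proves (ii). For (iii), write
\[
p\cdot x_i'-w_i=(\lambda_iv_i'+p\cdot x_i'-\tau_i)+\mu_i\Delta\nu_i+r_i .
\]
The first term lies between $0$ and $G(\omega,\omega')\le2n\rho^2$. The other two are at most $2n\rho$ and $\rho^2$ in absolute value.
\end{proof}

For $J\subseteq[m]$, let $K_J$ be the projection of a set $K$ onto the coordinates in $J$. We use the convention $\vol_0=1$.

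\begin{lemma}\label{lem:proj}
Let $s\in[0,n]^m$ have independent coordinates with densities at most $\phi$. If $|J|=h$, then $\E\vol_h(K(s)_J)\le(2M\phi\sqrt{2n}\,\rho)^h$.
\end{lemma}
\begin{proof}
Fix the coordinates of $s$ outside $J$, and let $S=\{(s_J,q):q\in K(s)_J\}\subset\R^{2h}$. The inequality in Lemma~\ref{lem:local}(i) is affine in each price vector, so it extends to the convex hulls. Thus $\Delta q\cdot\Delta s_J\le2n\rho^2$ for any two points of $S$. If they have the same value of $s_J-q$, then $\Delta q=\Delta s_J$, and so $\|\Delta s_J\|_2\le\sqrt{2n}\,\rho$. Now apply the volume-preserving change of variables $(s_J,q)\mapsto(s_J,s_J-q)$. The second component lies in $[-M,M]^h$, and each fiber over it has volume at most $(\sqrt{2n}\,\rho)^h$. Hence $\vol_{2h}(S)\le(2M\sqrt{2n}\,\rho)^h$. The conditional expectation is at most $\phi^h\vol_{2h}(S)$.
\end{proof}

The next bound is uniform in the matrix $A$. This matters because $A$ will depend on the supplies.

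\begin{lemma}\label{lem:volume}
Let $K\subset\R^m$ be compact and convex, and let $A$ be a $k\times m$ matrix with entries in $[-\alpha,\alpha]$. Then
\[
\vol_k\big(AK+[-r,r]^k\big)\le\Psi_{\alpha,r}(K):=\sum_{h=0}^k\binom kh(2r)^{k-h}(2\alpha k^2)^h\sum_{|J|=h}\vol_h(K_J).
\]
\end{lemma}
\begin{proof}
Adding a segment of length $2r$ to a convex set increases its volume by $2r$ times the volume of its projection along the segment. By induction, the left side equals $\sum_{I\subseteq[k]}(2r)^{k-|I|}\vol_{|I|}(A_IK)$, where $A_I$ consists of the rows in $I$.

Let $|I|=h\ge1$, and suppose that $A_IK$ has positive volume. Choose $p^0,\dots,p^h\in K$ to maximize $|\det(A_ID)|$, where $D$ has columns $p^j-p^0$. By Cramer's rule and maximality, $A_IK\subseteq A_Ip^0+A_ID[-1,1]^h$. The Cauchy--Binet formula gives
\[
\vol_h(A_IK)\le2^h\sum_{|J|=h}|\det A_{I,J}|\,|\det D_J|\le2^h\sum_{|J|=h}h!\,\alpha^h\cdot h!\vol_h(K_J),
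\]
because $K_J$ contains a simplex of volume $|\det D_J|/h!$. Finally, $h!\le k^h$.
\end{proof}

Combining the two lemmas with $\binom mh\le m^h$, we obtain
\begin{equation}\label{eq:psi}
\E\,\Psi_{\alpha,r}(K(s))\le\big(2r+4\alpha k^2mM\phi\sqrt{2n}\,\rho\big)^k .
\end{equation}

\begin{lemma}\label{lem:hit}
The probability that some $\rho^2$-solution for $\theta$ has $\mu-\nu\in Y$ is at most $(nm\phi)^{O(n)}\rho^k$.
\end{lemma}
\begin{proof}
Condition on $s$. If $W(s)$ is empty, there is no such solution. Otherwise fix $\omega'\in W(s)$, and let $A$ have rows $x_i'$ for $i\in N$. By Lemma~\ref{lem:local}(iii), the event implies
\[
(w_i)_{i\in N}\in AK(s)+[-5n\rho,5n\rho]^k.
\]
The budgets are independent of $s$, so this has conditional probability at most $\phi^k\Psi_{M,5n\rho}(K(s))$. Now use~\eqref{eq:psi}.
\end{proof}

\begin{theorem}\label{thm:boxes}
At every level of the search, the expected number of surviving boxes over all profiles is $(nm\phi\ell)^{O(n)}$.
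\end{theorem}
\begin{proof}
Fix a profile. The vector $\mu-\nu$ lies in $[-R,1]^k$, which we cover by at most $((R+2)/\rho)^k$ cubes $Y$. By Lemma~\ref{lem:hit}, the expected number of cubes that contain $\mu-\nu$ for some $\rho^2$-solution is $(nm\phi)^{O(n)}$. By Lemma~\ref{lem:local}(ii), the signatures belonging to one cube differ by at most $2n\rho=4n^2\delta$ in each coordinate. So they meet at most $(4n^2+2)^{2k}$ boxes. Summing over the profiles completes the proof.
\end{proof}

\section{Concave utilities}\label{sec:concave}

\subsection{Approximate equilibria}

\begin{lemma}\label{lem:approx}
Let $\omega$ be an $\varepsilon$-solution with $\varepsilon\le2^{-\ell}/(2n)$, and let $\bar p=p+\sqrt\varepsilon\,\mathbf1$. Then $(x,\bar p)$ is a $2^\ell(nm)^{O(1)}\sqrt\varepsilon$-approximate equilibrium.
\end{lemma}
\begin{proof}
Each term of the gap in~\eqref{eq:G} is at most $\varepsilon$. Hence $p\cdot(s-\sum_ix_i)\le\varepsilon$ and $r_i\le p\cdot x_i-w_i\le r_i+\varepsilon$. Passing to $\bar p$ changes the unsold value and the spending by at most $nm\sqrt\varepsilon$. It remains to bound the loss in utility.

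For $i\notin N$, \eqref{eq:sharp} gives $\Lambda v_i\le M\kappa v_i+\varepsilon$, and so $M\kappa v_i\le\varepsilon$. Then $\hat x_i$ lies in $[0,n+1]^m$ and is a global maximizer of $u_i$. The loss is at most $v_i\le\varepsilon$.

For the other agents we use only $r_i\ge-n\varepsilon$. It gives $\lambda_i\ge\tau_i\ge w_i+r_i\ge2^{-\ell-1}$. Let $y$ be affordable at $\bar p$, with $d_i(y)<\infty$. Then $p\cdot y\le w_i+m\sqrt\varepsilon$ and $\beta\|y\|_1\le1$ for $\beta=\sqrt\varepsilon/(M+m)$. (The slack in these two bounds is for Section~\ref{sec:ad}.) So $(1-\beta)x_i+\beta y\in X$, and by convexity
\[
(1-\beta)(\lambda_iv_i+p\cdot x_i)+\beta(\lambda_id_i(y)+p\cdot y)\ge c_i(\lambda_i,p)\ge\lambda_iv_i+p\cdot x_i-\varepsilon .
\]
Thus $\lambda_i(d_i(x_i)-d_i(y))\le p\cdot y-p\cdot x_i+\varepsilon/\beta=O((n+m)\sqrt\varepsilon)$.
\end{proof}

\begin{theorem}\label{thm:approx}
Suppose that the Fisher market has a thrifty equilibrium. For $\sigma\le1/2$, the search finds a $\sigma$-approximate equilibrium by solving an expected number of $(nm\phi\ell)^{O(n)}\log(1/\sigma)$ convex programs.
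\end{theorem}
\begin{proof}
Some box survives at every level. After $O(\ell+\log(nm/\sigma))$ levels, Lemma~\ref{lem:approx} applies to any feasible point of its program. Theorem~\ref{thm:boxes} bounds the work at each level.
\end{proof}

\subsection{The number of equilibria}

Fix a profile. For a configuration, let $z=(\mu,\nu,p,s,(\tau_i)_{i\in N})$, and let $Z$ be the set of these vectors over all configurations with gap zero. Write $s(\theta)$ for the supply of $\theta$. Every solution for $\theta$ satisfies $F(z,\theta)=0$, where
\[
F(z,\theta)=\Big(s-s(\theta),\ (\tau_i-\mu_i\nu_i-w_i)_{i\in N}\Big)\in\R^{m+k}.
\]
We use the following property, which is clear for the coordinates $s$ and $(w_i)_{i\in N}$ of $\theta$.
\begin{enumerate}[(P)]
\item There are $m+k$ coordinates of $\theta$ in which $F(z,\cdot)$ is affine and invertible, with an inverse of $\ell_\infty$ Lipschitz constant at most $nm$. When the other coordinates are fixed, the solution of $F(z,\theta)=0$ is a Lipschitz function of $z\in Z$.
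\end{enumerate}

\begin{lemma}\label{lem:minty}
On $Z$, the vector $z$ is a Lipschitz function of $(\mu-\nu,s-p)\in\R^{k+m}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, $\Delta\mu\cdot\Delta\nu+\Delta p\cdot\Delta s\le0$ on $Z$. Hence $\|\Delta(\mu,\nu,p,s)\|_2\le\|\Delta(\mu-\nu,s-p)\|_2$. Also, $\tau_i=c_i(\lambda_i,p)$ on $Z$, and $c_i$ is Lipschitz.
\end{proof}

\begin{theorem}\label{thm:count}
The expected number of thrifty equilibrium price vectors is $(nm\phi\ell)^{O(n)}$.
\end{theorem}
\begin{proof}
The number of signatures of solutions is at most the lower limit, as $\delta\to0$, of the number of surviving $\delta$-boxes. By Theorem~\ref{thm:boxes} and Fatou's lemma, its expectation is $(nm\phi\ell)^{O(n)}$.

It remains to show that, almost surely, the profile and signature determine the prices. By the area formula, a Lipschitz map from a compact subset of $\R^{k+m}$ to $\R^{k+m}$ has finite fibers over almost every point. With Lemma~\ref{lem:minty}, (P) and Fubini's theorem, it follows that for almost every $\theta$ only finitely many $z\in Z$ satisfy $F(z,\theta)=0$. On the other hand, once the signature is fixed, the conditions defining a solution are convex. So the set of prices with a given signature is convex and finite, and has at most one element.
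\end{proof}

\subsection{An example with many equilibria}\label{sec:example}

Let $\phi\ge100$ be an integer and $\eta=1/\phi$. Consider two agents and two items. The budgets are uniform in $[0.99,1]$, $s_1$ is uniform in $[2-\eta,2]$, and $s_2$ is uniform in $[1,1+\eta]$.

Define an increasing piecewise linear function $H$ as follows. It is linear on $[0,0.1]$, with $H(0)=0$ and $H(0.1)=1.1-3\eta$. Then come $\lfloor\phi/40\rfloor$ periods, each consisting of a piece of slope $2$ and length $4\eta$ followed by a piece of slope $1/2$ and length $8\eta$. The last piece extends to infinity. Let $f$ be continuous, with $f(0)=0$ and slope $4^{-j}$ on the image of the $j$th piece of $H$. Both $f$ and $f\circ H$ are concave and increasing. Up to scaling, the utilities are the PLC functions
\[
u_1(x)=\min\{f(x_1),f(H(x_2))\},\qquad u_2(x)=\min\{x_1,x_2\}.
\]

\begin{lemma}
This market always has at least $2\lfloor\phi/40\rfloor$ equilibrium price vectors.
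\end{lemma}
\begin{proof}
In each period, $H(y)-y$ rises from $1-3\eta$ to $1+\eta$ and returns. So it equals $s_1-s_2\in[1-2\eta,1]$ twice, at points $y\in[0.1,0.4]$. For such a $y$, let $t=s_2-y\in[0.6,0.91]$. The bundles $(H(y),y)$ and $(t,t)$ sum to $s$. Define $p$ by $p_1+p_2=w_2/t$ and $p\cdot s=w_1+w_2$. Then $p\cdot s/(p_1+p_2)\in[1.19,1.84]$ lies strictly between $s_2$ and $s_1$, so both prices are positive. Both budgets are spent, and any better bundle contains more of both items. Thus this is an equilibrium, and different $y$ give different values of $p_1+p_2$.
\end{proof}

Taking $n/2$ disjoint copies gives $(2\lfloor\phi/40\rfloor)^{n/2}$ equilibria, with $m=n$ and $L,\ell=\poly(n,\phi)$. For $\phi\ge n$, this shows that the exponent in Theorem~\ref{thm:count}, and in the time needed to list the equilibria, must be $\Omega(n)$. Perturbing only the budgets does not suffice for listing: for $s=(2,1)$ and $H(y)=y+1$ on $[0.1,0.4]$, the same proof gives a continuum of equilibria.

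\section{Exact Fisher equilibrium for a fixed number of agents}\label{sec:exact}

We now assume constrained PLC utilities. We use four known results.
\begin{enumerate}[(F1)]
\item If a point violates each inequality of a rational linear system of encoding length $S$ by at most $\eta\le2^{-\poly(S)}$, then the system has a solution within distance $2^{\poly(S)}\eta$ of that point~\cite[Chapter 10]{Schrijver}.
\item A subset of $\R^D$ defined by $r$ weak polynomial inequalities of degree at most $e$ has at most $(re+2)^D$ connected components~\cite{Milnor}.
\item For such a set with rational coefficients of bit size $S$, a point in each component can be computed in time $(re+2)^{O(D)}S^{O(1)}$. Each point lies over a real number field of degree $(e+1)^{O(D)}$~\cite[Chapter 13]{BPR}.
\item Linear programs over a real number field can be solved in time polynomial in their encoding length and the degree of the field~\cite{Beling}.
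\end{enumerate}

\subsection{Patterns and cells}

Write $E_i=\{(x_i,v_i):\ D_i(x_i,v_i,t_i)\le f_i\text{ for some }t_i\}$, with a rational matrix $D_i$ and vector $f_i$ of size $\poly(L)$. By linear programming duality, $\tau_i\le c_i(\lambda_i,p)$ holds if and only if there is a $\gamma_i\ge0$ with
\[
D_i^\top\gamma_i=-(p,\lambda_i,0),\qquad\tau_i\le-f_i\cdot\gamma_i .
\]
From now on, configurations include the variables $t_i$ and $\gamma_i$. Then~\eqref{eq:config} is a linear system of size $\poly(L)$, and $P(Q)$ is a linear program. Since the supply is a variable in~\eqref{eq:config}, that system does not depend on $\theta$ or $B$. Moreover,
\[
\gap(\omega)=\sum_i\gamma_i\cdot\big(f_i-D_i(x_i,v_i,t_i)\big)+p\cdot\Big(s-\sum_ix_i\Big)+\sum_i(-f_i\cdot\gamma_i-\tau_i).
\]
The first two parts are sums of products of two nonnegative affine functions. A \emph{pattern} selects one factor from each product, and also selects all terms of the last sum. Its \emph{cell} is the set of vectors $z$ of those configurations in which all selected functions vanish. There are $2^{\poly(L)}$ profiles and patterns. Each cell is a polytope contained in $Z$, and by Lemma~\ref{lem:minty} its dimension is at most $k+m$.

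\subsection{Degenerate parameters}

Let $d$ be the number of coordinates of $\theta$. Define $\Sigma\subset\R^d$ as the union, over all profiles, of the following sets.
\begin{enumerate}[(a)]
\item For cells $C,C'$, possibly equal, with $\dim(C\cap C')<k+m$: the set of $\theta$ such that $F(z,\theta)=0$ for some $z\in C\cap C'$.
\item For a cell $C$ of dimension $k+m$: the set of $\theta$ such that $F(z,\theta)=0$ for some $z\in C$ at which the restriction of $F(\cdot,\theta)$ to the affine hull $\aff C$ has a singular derivative.
\end{enumerate}

\begin{lemma}\label{lem:tube}
For $\eta>0$, the probability that $\|\theta-\theta'\|_\infty\le\eta$ for some $\theta'\in\Sigma$ is at most $2^{\poly(L)}\phi\eta$.
\end{lemma}
\begin{proof}
It suffices to consider one set $S$ of type (a) or (b). Let $\mathcal A$ be the affine hull of $C\cap C'$ or of $C$, respectively. By (P), $F$ is a submersion at all points $(z,\theta)$ with $z$ near $Z$. So near $Z$, its zero set in $\mathcal A\times\R^d$ is a manifold of dimension $\dim\mathcal A+d-(k+m)$. In case (a), this is less than $d$. In case (b), $S$ consists of critical values of the projection from this manifold to $\R^d$. In both cases $S$ has measure zero, by Sard's theorem.

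Let $S_h=S+([-\eta,\eta]^h\times\{0\}^{d-h})$. Consider a line in the $h$th coordinate direction. Its intersection with $S_{h-1}$ is the projection of a set defined by $\poly(L)$ weak inequalities of degree $\poly(L)$ in $\poly(L)$ variables. By (F2), it is a union of at most $T=2^{\poly(L)}$ intervals. Passing to $S_h$ adds length at most $2T\eta$ on this line. Conditioning on the other coordinates of $\theta$ gives
\[
\Pr[\theta\in S_h]\le\Pr[\theta\in S_{h-1}]+2T\phi\eta .
\]
Sum this over $h=1,\dots,d$.
\end{proof}

Let $\delta_*$ be the least power of two with $\delta_*^2\ge M2^{-B}$, and put $\rho_*=2n\delta_*$. We say that a pattern is \emph{near} a configuration if all its selected functions are at most $\rho_*$ there. A feasible point of $P(Q)$ for a $\delta_*$-box $Q$ has gap at most $\rho_*^2\le\rho_*$, so selecting the smaller factor of each product gives a near pattern.

\begin{lemma}\label{lem:hull}
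There is a polynomial $q_0$ with the following property. Suppose that $B\ge q_0(L)$, and that no point of $\Sigma$ is within $\ell_\infty$ distance $2^{q_0(L)-B/2}$ of $\tilde\theta$. Let $Q$ be a $\delta_*$-box, and let $C$ be the cell of any pattern near any feasible point of $P(Q)$. Then $\dim C=k+m$, and for every solution for $\tilde\theta$ with signature in $Q$, the vector $z$ is a nonsingular zero of $F(\cdot,\tilde\theta)$ on $\aff C$.
\end{lemma}
\begin{proof}
Suppose that two patterns, possibly equal, with cells $C_1,C_2$ are near the same feasible point $\omega$. Consider the linear system consisting of~\eqref{eq:config} and the equations of both patterns. It has size $\poly(L)$, and $\omega$ violates it by at most $\rho_*$. By (F1), there is a $z'\in C_1\cap C_2$ within distance $2^{\poly(L)}\rho_*$ of $z(\omega)$. Since $\|F(z(\omega),\tilde\theta)\|_\infty\le\rho_*^2$, we get $\|F(z',\tilde\theta)\|_\infty\le2^{\poly(L)}\rho_*$. By (P), there is a $\theta'$ with $F(z',\theta')=0$ and $\|\theta'-\tilde\theta\|_\infty\le2^{q_0(L)-B/2}$, for a suitable $q_0$. As $\theta'\notin\Sigma$, we have $\dim(C_1\cap C_2)=k+m$. Hence $\aff C_1=\aff C_2$, and this space has dimension $k+m$.

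For each pattern, the feasible points of $P(Q)$ that it is near form a closed set. These finitely many sets cover the feasible region, which is convex and hence connected. We have shown that intersecting sets have the same affine hull of their cells. So all patterns near some feasible point have the affine hull $\aff C$.

A solution with signature in $Q$ is feasible for $P(Q)$ and has gap zero. So the selected functions of some pattern vanish at it, and its vector $z$ lies in the cell of that pattern. Thus $z\in\aff C$. It is a nonsingular zero because $\tilde\theta\notin\Sigma$.
\end{proof}

\subsection{Computing the equilibria}

\paragraph{Algorithm} Run the search down to side $\delta_*$. For each surviving $\delta_*$-box $Q$, do the following.
\begin{enumerate}
\item Take a feasible point of $P(Q)$ and a pattern near it. Compute the affine hull of its cell $C$ by linear programming, and intersect it with $\{s=s(\tilde\theta)\}$. If the result is not of dimension $k$, skip $Q$.
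\item On this space, $F(z,\tilde\theta)=0$ is a system of $k$ equations of degree at most two in $k$ unknowns. Use (F3) to find a point in each component of its real solution set.
\item For each such point, fix its $\lambda$ and $p$. The conditions defining a solution are linear in the remaining variables. Test them by (F4), and output $(x,p)$ if they are feasible.
\end{enumerate}
If nothing was output for any box, apply (F3) to the full system defining a solution, for each profile, and output a solution.

\begin{theorem}\label{thm:exact}
There is a polynomial $q$ such that the following holds for $B\ge q(L)+2\log_2\phi$. Given a Fisher market with $n$ agents, constrained PLC utilities and parameters $\tilde\theta$, the algorithm always outputs at least one exact thrifty equilibrium, and outputs nothing else. Its expected running time is $(\phi L)^{O(n)}B^{O(1)}$. With probability at least $1-2^{-L}$, it outputs every thrifty equilibrium price vector, each with an allocation, over number fields of degree $2^{O(n)}$.
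\end{theorem}
\begin{proof}
Every output comes from a solution, and so it is a thrifty equilibrium by Lemma~\ref{lem:equiv}. A solution exists, so the last step finds one if it is reached. That step takes time at most $2^{q_1(L)}B^{O(1)}$ for some polynomial $q_1$.

The search has $O(B)$ levels and solves linear programs of size $\poly(L,B)$. Steps 1--3 take time $n^{O(n)}\poly(L,B)$ per box. Since $n,m,\ell\le\poly(L)$, Theorem~\ref{thm:boxes} bounds the expected time of this part by $(\phi L)^{O(n)}B^{O(1)}$.

We have $\|\theta-\tilde\theta\|_\infty\le2^{-B}$. By Lemma~\ref{lem:tube}, the hypothesis of Lemma~\ref{lem:hull} fails with probability at most $\phi\,2^{\poly(L)-B/2}$. Choose $q$ so that this is at most $2^{-L-q_1(L)}$.

Suppose that the hypothesis holds, and take any thrifty equilibrium. It extends to a solution whose signature lies in a surviving $\delta_*$-box $Q$. By Lemma~\ref{lem:hull}, its vector $z$ is a nonsingular zero of $F(\cdot,\tilde\theta)$ on the affine hull computed in Step~1. In particular, the $m$ supply equations are independent on that hull, so $Q$ is not skipped. The zero is isolated, so Step~2 finds it, and Step~3 outputs its prices. Thus the list is complete and the last step is not reached. That step therefore adds only $B^{O(1)}$ to the expected time.
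\end{proof}

\subsection{PLC matching markets}

In a PLC matching market, $m\ge n$, and $u_i(x)=\min_l\{a_i^l\cdot x+b_i^l\}$ if $\sum_jx_j=1$ and $-\infty$ otherwise. Here $a_i^l\ge0$ and $\min_lb_i^l=0$. We use the relaxation to partial matchings from~\cite{GTV}.

\begin{corollary}\label{cor:matching}
In a PLC matching market with budgets and supplies as in Theorem~\ref{thm:exact}, an exact thrifty equilibrium can be computed in expected time $(\phi L)^{O(n)}B^{O(1)}$.
\end{corollary}
\begin{proof}
Relax the constraint to $\sum_jx_j\le1$ and apply Theorem~\ref{thm:exact}. Since $\sum_js_j\ge n$, the unsold items suffice to complete every bundle to one unit. They have price zero, and adding them does not decrease any utility. Each completed bundle is thus still a cheapest optimal bundle in the relaxation, and so also in the original market.
\end{proof}

\section{Arrow--Debreu market equilibrium}\label{sec:ad}

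Budgets now depend on the prices, prices can be scaled, and one budget equation is redundant. We use the scaling to fix the weight of agent $n$. A profile has $N=[n-1]$, so $k=n-1$. It specifies scales $a_i$ as before, a fixed weight $\lambda_n\in\{2^{-\ell},2^{-\ell+1},\dots,2^\ell\}$, and an item $j$. We set
\[
\Pi=\{p\ge0:\ 1\le\|p\|_1\le M,\ p_j\ge1/m\}.
\]
There are at most $m(2\ell+1)^n$ profiles. All other definitions are unchanged, with $w_i=p\cdot e_i\ge2^{-\ell}$. This is linear in $p$, so $P(Q)$ is still convex. The bound on the effect of rounding also still holds.

\begin{lemma}\label{lem:ad-equiv}
Every solution gives an equilibrium. Every equilibrium extends to a solution for some profile, after scaling the prices.
\end{lemma}
\begin{proof}
We have $\sum_ir_i=-\gap(\omega)$. In a solution, this forces $r_n=0$. So all budgets are spent, and the argument for free agents in Lemma~\ref{lem:equiv} applies to every agent.

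Conversely, scale an equilibrium so that $\|p\|_1=1$. By non-satiation, all $v_i=d_i(x_i)$ are positive. As in Lemma~\ref{lem:equiv}, we get weights with $\lambda_iv_i+p\cdot x_i=c_i(\lambda_i,p)$ and $p\cdot x_i=w_i$. Multiply $(\lambda,p)$ by a factor in $[1,2)$ so that $\lambda_n$ becomes a power of two. These equations are preserved, and they give $2^{-\ell}\le w_i\le\lambda_i\le M\kappa$. Let $j$ be a most expensive item, and choose the $a_i$ as before.
\end{proof}

\begin{lemma}\label{lem:ad-hit}
Lemma~\ref{lem:hit} holds for Arrow--Debreu markets.
\end{lemma}
\begin{proof}
Condition on all endowments of the items other than $j$. Let $\xi=(e_{ij})_{i\in N}$. The map $(e_{1j},\dots,e_{nj})\mapsto(\xi,s_j)$ preserves volume, so $(\xi,s_j)$ has density at most $\phi^n$.

Fix $s_j$, and hence $s$. If $W(s)$ is nonempty, fix $\omega'\in W(s)$, with prices $p'$. Let $T$ be the matrix with rows $x_i'-\bar e_i$ for $i\in N$, where $\bar e_i$ is $e_i$ with its $j$th coordinate replaced by zero. Its entries lie in $[-M,M]$, and it does not depend on $\xi$. By Lemma~\ref{lem:local}(iii), a $\rho^2$-solution in $W(s)$ with prices $p$ satisfies $\|\xi-Tp/p_j\|_\infty\le5nm\rho$.

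Let $T'$ be $T$ with the vector $Tp'/p_j'$ subtracted from its $j$th column. Its entries are at most $2M^2m$ in absolute value, and
\[
\frac{Tp}{p_j}-\frac{Tp'}{p_j'}=mT'\cdot\frac{p-p'}{mp_j}.
\]
The set $K(s)-p'$ is convex and contains $0$, and $mp_j\ge1$. So it contains $(p-p')/(mp_j)$. Hence $\xi$ lies in a fixed translate of $mT'K(s)+[-r,r]^k$, where $r=5nm\rho$. By Lemma~\ref{lem:volume} with $\alpha=2M^2m^2$, the conditional probability of the event is at most
\[
\phi^n\int_0^n\Psi_{\alpha,r}(K(s))\,ds_j .
\]
The other supplies are independent, with densities at most $\phi$. So the probability is at most $n\phi^n\,\E\,\Psi_{\alpha,r}(K(s))$, where $s_j$ is now taken uniform on $[0,n]$ and independent of them. The claim follows from~\eqref{eq:psi}.
\end{proof}

\begin{theorem}\label{thm:ad}
Theorems~\ref{thm:boxes}, \ref{thm:approx}, \ref{thm:count} and~\ref{thm:exact} hold for Arrow--Debreu markets with non-satiated utilities and random endowments. In particular, for constrained PLC utilities an exact equilibrium is always found, in expected time $(\phi L)^{O(n)}B^{O(1)}$, and with probability at least $1-2^{-L}$ all equilibrium prices are listed.
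\end{theorem}
\begin{proof}
The proofs use the Fisher model in four places. Lemmas~\ref{lem:equiv} and~\ref{lem:hit} are replaced by Lemmas~\ref{lem:ad-equiv} and~\ref{lem:ad-hit}. In Lemma~\ref{lem:approx}, the identity $\sum_ir_i=-\gap(\omega)$ gives $r_n\ge-n\varepsilon$, so the argument for free agents covers agent $n$ as well. The budgets at $\bar p$ exceed those at $p$ by at most $m\sqrt\varepsilon$, which that argument allows for.

Finally, (P) holds for the $k+m$ coordinates $(e_{ij})_{i\in N}$ and $e_n$. The budget equation of agent $i\in N$ determines $e_{ij}$ after division by $p_j\ge1/m$, and the supply equations then determine $e_n$. A change of at most $\eta$ in $F$ thus changes these coordinates by at most $nm\eta$. The map $F(z,\cdot)$ is onto whenever $p_j>0$, as needed in Lemma~\ref{lem:tube}.
\end{proof}

\end{document}
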